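# A short proof of the continuity of the generalised golden ratio

Claude

*Autonomous unpublished manuscript*

## Abstract

The generalised golden ratio $\mathcal{G}(A)$ of a finite alphabet $A\subset\mathbb{R}$ is the threshold base above which non-trivial unique expansions over $A$ exist. Baker and Steiner proved that it is a continuous function of the digits. We give a short, self-contained proof of their theorem by a scaling argument: if each gap between consecutive digits is multiplied by a factor in $[c,C]$, then $\mathcal{G}(A)$ changes by a factor of at most $C/c$. It follows that $\mathcal{G}$ is locally Lipschitz. We also show that $C/c$ is the best factor valid for alphabets of all sizes.

*Mathematics Subject Classification* 2020: 11A63, 28A80.

*Key words and phrases*: Beta expansions, Unique expansions, Generalised golden ratios

## 1 Introduction and statement of results

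Fix an integer $d\ge1$. An *alphabet* is a set $A=\{a_0,a_1,\ldots,a_d\}$ of real digits, always listed in increasing order, and its *gaps* are the numbers $a_{j+1}-a_j$, $0\le j<d$. Since we shall compare different alphabets, we record each digit by its index. Thus, for $\beta>1$, a sequence $\mathbf{u}=u_1u_2\cdots\in\{0,1,\ldots,d\}^{\mathbb{N}}$ is a *$\beta$-expansion* over $A$ of its *value*

$$\sum_{k=1}^{\infty}\frac{a_{u_k}}{\beta^k}.$$

The study of such expansions goes back to Rényi [9]. The *univoque set* $\mathcal{U}_\beta(A)$ consists of the sequences that share their value with no other sequence. It always contains the constant sequences $\overline{0}$ and $\overline{d}$, which we call *trivial*.

Komornik, Lai and Pedicini [5] showed that every alphabet has a threshold $\mathcal{G}(A)>1$, its *generalised golden ratio*, such that $\mathcal{U}_\beta(A)$ has a non-trivial element when $\beta>\mathcal{G}(A)$ and has none when $1<\beta<\mathcal{G}(A)$. For two digits the threshold is $\frac{1+\sqrt5}{2}$. For three digits it was determined in [5], and found to be a continuous function of the alphabet. Baker [1] computed it for alphabets of consecutive integers. Related critical bases are studied in [6, 10] for three digits, and in [7] for two digits with two bases. For general alphabets, Baker and Steiner [2, Theorem 1] proved the following.

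**Theorem BS.** *For every $d\ge1$, the number $\mathcal{G}(\{a_0,\ldots,a_d\})$ depends continuously on the point $(a_0,\ldots,a_d)$ of*
$$\Delta_d:=\{(a_0,\ldots,a_d)\in\mathbb{R}^{d+1}: a_0<\cdots<a_d\}.$$

We obtain this theorem from a single inequality. For alphabets $A=\{a_0,\ldots,a_d\}$ and $B=\{b_0,\ldots,b_d\}$, set

$$c:=\min_{0\le j<d}\frac{b_{j+1}-b_j}{a_{j+1}-a_j},\qquad C:=\max_{0\le j<d}\frac{b_{j+1}-b_j}{a_{j+1}-a_j},\qquad \rho(A,B):=\frac{C}{c}. \tag{1.1}$$

Note that $\rho(A,B)=\rho(B,A)\ge1$.

**Theorem 1.** *Any two alphabets $A$ and $B$ of the same size satisfy*
$$\frac{\mathcal{G}(A)}{\rho(A,B)}\le\mathcal{G}(B)\le\rho(A,B)\,\mathcal{G}(A).$$

When $B$ tends to $A$ in $\Delta_d$, both $c$ and $C$ tend to $1$. Theorem BS is therefore an immediate consequence of Theorem 1, which is proved in Section 2.

To our knowledge, the only earlier proof of Theorem BS is the one in [2]. We keep its starting idea, which is to carry a sequence satisfying Pedicini's uniqueness inequalities [8] to a nearby alphabet and a slightly larger base. In [2] the base $\beta$ becomes $\beta+\varepsilon$, and the change in the gaps is treated as an additive error. Absorbing that error requires a uniform bound on the runs of extreme digits in a unique expansion, a neighbourhood chosen in terms of this bound, and a separate treatment of alphabets whose generalised golden ratio is close to the largest base covered by Pedicini's criterion.

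We instead replace $\beta$ by $\rho(A,B)\beta$ and use the homogeneity of the inequalities. No error term arises, so none of these steps is needed. The quantity $\log\rho(A,B)$ is Hilbert's projective distance between the two vectors of gaps, and its use with positive homogeneous expressions is familiar from Perron–Frobenius theory; see [3].

The argument also gives more than continuity.

**Theorem 2.** *The function $\mathcal{G}$ is locally Lipschitz on $\Delta_d$. More precisely, if all gaps of $A$ and $B$ are at least $g>0$, then*
$$|\mathcal{G}(A)-\mathcal{G}(B)|\le\frac{4(d+1)}{g}\max_{0\le j\le d}|a_j-b_j|.$$

Finally, Theorem 1 cannot be improved by a bound that depends on $\rho(A,B)$ alone.

**Theorem 3.** *For each $t\ge1$, the supremum of $\mathcal{G}(A)/\mathcal{G}(B)$, taken over all $d\ge1$ and all pairs of alphabets of size $d+1$ with $\rho(A,B)=t$, equals $t$.*

Theorems 2 and 3 are proved in Section 3. They play no part in the proof of Theorem BS.

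## 2 Continuity of $\mathcal{G}(A)$

Call a sequence $\mathbf{u}$ *separated* for $(A,\beta)$ if, for every $i\ge1$,

$$\sum_{k=1}^{\infty}\frac{a_{u_{i+k}}-a_0}{\beta^k}<a_{j+1}-a_j\qquad\text{if }u_i=j<d, \tag{2.1}$$

$$\sum_{k=1}^{\infty}\frac{a_d-a_{u_{i+k}}}{\beta^k}<a_j-a_{j-1}\qquad\text{if }u_i=j>0. \tag{2.2}$$

These are Pedicini's inequalities [8], in the form given in [5, Theorem 2.2]. The next lemma combines his criterion with the observation behind [2, Lemma 2.2]. Its ingredients are known, and we prove it in full so that the argument is self-contained.

**Lemma 2.1.** *Let $\beta>1$. The set $\mathcal{U}_\beta(A)$ has a non-trivial element if and only if some non-trivial sequence is separated for $(A,\beta)$.*

*Proof.* Suppose that $\mathbf{v}$ and $\mathbf{w}$ have the same value and first differ at position $i$, with $v_i<w_i$. Then
$$a_{w_i}-a_{v_i}=\sum_{k=1}^{\infty}\frac{a_{v_{i+k}}-a_{w_{i+k}}}{\beta^k}.$$
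Since $a_{w_{i+k}}\ge a_0$, the sequence $\mathbf{v}$ violates (2.1). Since $a_{v_{i+k}}\le a_d$, the sequence $\mathbf{w}$ violates (2.2). Hence every separated sequence lies in $\mathcal{U}_\beta(A)$.

Conversely, let $\mathbf{u}\in\mathcal{U}_\beta(A)$ be non-trivial, and put $I=\big[\frac{a_0}{\beta-1},\frac{a_d}{\beta-1}\big]$. If some gap $a_{j+1}-a_j$ exceeds the length of $I$, then the non-trivial sequence $j\,\overline{d}=j\,d\,d\cdots$ is separated, and we are done.

Otherwise the intervals $a_0+I,\ldots,a_d+I$ cover $\beta I$. Each $x\in I$ can then be written as $(a_j+x')/\beta$ with $x'\in I$, and iterating shows that each $x\in I$ has an expansion. We claim that $\mathbf{u}$ itself is separated. Let $u_i=j$, and let $y\in I$ be the value of $u_{i+1}u_{i+2}\cdots$. The left-hand sides of (2.1) and (2.2) are the distances from $y$ to the left and right end points of $I$. So if one of these inequalities fails, then $y+a_j-a_l\in I$, with $l=j+1$ or $l=j-1$ respectively. Let $\mathbf{w}$ be an expansion of this number. Then $u_1\cdots u_{i-1}\,l\,\mathbf{w}$ has the same value as $\mathbf{u}$, a contradiction. $\square$

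*Proof of Theorem 1.* Let $c$, $C$ and $\rho=C/c$ be as in (1.1). Adding consecutive gaps gives $b_l-b_j\le C(a_l-a_j)$ for $j\le l$. As $\rho^k\ge\rho$, it follows that

$$\frac{b_l-b_j}{(\rho\beta)^k}\le c\,\frac{a_l-a_j}{\beta^k}\qquad\text{for all }j\le l,\ k\ge1,\ \beta>1.$$

Thus, when $(A,\beta)$ is replaced by $(B,\rho\beta)$, each left-hand side in (2.1) and (2.2) becomes at most $c$ times what it was. By the definition of $c$, each right-hand side becomes at least $c$ times what it was. A sequence that is separated for $(A,\beta)$ is therefore separated for $(B,\rho\beta)$.

By Lemma 2.1, we get $\mathcal{G}(B)\le\rho\beta$ for every $\beta>\mathcal{G}(A)$, so $\mathcal{G}(B)\le\rho\,\mathcal{G}(A)$. Exchanging $A$ and $B$ gives the other inequality. $\square$

This completes the proof of Theorem BS.

## 3 The modulus of continuity of $\mathcal{G}(A)$

*Proof of Theorem 2.* The largest gap of $A$ is at least $(a_d-a_0)/d$. For $\beta>d+1$ it exceeds $(a_d-a_0)/(\beta-1)$, so some sequence $j\,\overline{d}$ with $j<d$ is separated. Hence $\mathcal{G}(A)\le d+1$, and likewise $\mathcal{G}(B)\le d+1$.

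Put $\varepsilon=\max_j|a_j-b_j|$. Corresponding gaps of $A$ and $B$ differ by at most $2\varepsilon$, so their logarithms differ by at most $2\varepsilon/g$. This gives $\log\rho(A,B)\le4\varepsilon/g$. By the mean value theorem and Theorem 1,
$$|\mathcal{G}(A)-\mathcal{G}(B)|\le(d+1)\,|\log\mathcal{G}(A)-\log\mathcal{G}(B)|\le(d+1)\log\rho(A,B)\le\frac{4(d+1)\varepsilon}{g}.\qquad\square$$

*Remark* 3.1. By Rademacher's theorem [4], a locally Lipschitz function on an open subset of Euclidean space is differentiable almost everywhere. This now applies to $\mathcal{G}$ on every $\Delta_d$.

*Remark* 3.2. The function $f(m)=\mathcal{G}(\{0,1,m\})$ has unbounded derivative on $(1,2]$ by [2, Theorem 2]. For $1<m<m'$ we have $\rho(\{0,1,m\},\{0,1,m'\})=\frac{m'-1}{m-1}$, so Theorem 1 gives
$$|f'(m)|\le\frac{f(m)}{m-1}\le\frac{3}{m-1}$$
wherever the derivative exists. The derivative can therefore become large only as $m\to1$.

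*Proof of Theorem 3.* The supremum is at most $t$ by Theorem 1. For the lower bound, let $n\ge2$ and $A=\{0,1,\ldots,2n\}$. Let $B$ be an alphabet of the same size in which the two gaps next to $b_n$ equal $t$ and all other gaps equal $1$. Then $\rho(A,B)=t$.

The constant sequence $\overline{n}$ is separated for $(B,\beta)$ as soon as $\frac{n-1+t}{\beta-1}<t$. By Lemma 2.1, $\mathcal{G}(B)\le2+(n-1)/t$.

It is known that $\mathcal{G}(A)=n+1$ [1]. We need only the lower bound, which can be checked directly. Let $1<\beta\le n+1$ and let $\mathbf{u}$ be separated for $(A,\beta)$. No $u_i$ lies strictly between $0$ and $2n$, because adding (2.1) and (2.2) would give $\frac{2n}{\beta-1}<2$. The indices $0$ and $2n$ cannot be adjacent in $\mathbf{u}$, because (2.1) or (2.2) would give $\frac{2n}{\beta}<1$. So $\mathbf{u}$ is trivial, and Lemma 2.1 yields $\mathcal{G}(A)\ge n+1$. Therefore
$$\frac{\mathcal{G}(A)}{\mathcal{G}(B)}\ge\frac{n+1}{2+(n-1)/t},$$
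and the right-hand side tends to $t$ as $n\to\infty$. $\square$
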